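\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\pq}{\mathsf{p}_{\q}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\Map}{\mathfrak{M}_\infty}
\newcommand{\expl}{\overline{\mathfrak{e}}}
\newcommand{\hu}{h^{\uparrow}}
\newcommand{\hd}{h^{\downarrow}}
\newcommand{\hBall}{\overline{\mathrm{Ball}}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvas}{\quad\xrightarrow[r\to\infty]{(a.s.)}\quad}

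\title{Volume growth of Cauchy planar maps via martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinite Boltzmann planar maps in which a vertex of degree $k$ has weight of order $k^{-2}$. Budd, Curien and Marzouk proved that the hull of the ball of radius $r$ has volume $\exp((3\pi/\sqrt2+o(1))\sqrt r)$ in probability. We give a short proof of this theorem and show that it holds almost surely. The argument rests on one-step estimates for the peeling process and on the strong law of large numbers for martingales, and uses no scaling limit or local limit theorem. It also gives the almost sure growth rate for the first passage percolation distance.
\end{abstract}

\section{Introduction}

Random Boltzmann maps with high degrees depend on an exponent $a\in(3/2,5/2)$. Their volume growth is exponential for $a<2$ and polynomial for $a>2$, see \cite{BC}. The growth at $a=2$ was determined by Budd, Curien \& Marzouk \cite{BCM}, and our purpose is to give an elementary proof of their result. We begin with the model.

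\paragraph{Boltzmann planar maps with high degrees.}
Maps are planar and rooted, and we write $|\map|$ for the number of vertices of $\map$. Given a non-zero sequence $\q=(q_k)_{k\ge1}$ of non-negative numbers, a finite bipartite map receives the weight $w(\map)=\prod_f q_{\deg(f)/2}$, where $f$ runs over its faces. The sequence is \emph{admissible} if $\sum_\map w(\map)<\infty$, and \emph{critical} if in addition $\sum_\map w(\map)|\map|^2=\infty$. In that case, maps sampled from $w$ and conditioned to be large converge locally to a one-ended infinite map $\Map$, see \cite{Cur}. The case $a=2$ is that of weights satisfying
\begin{equation}\label{eq:q}
q_k\sim \pq\, c_\q^{-k+1}\,k^{-2}\qquad\text{as}\qquad k\to\infty,
\end{equation}
with $\pq>0$. As in \cite{BC,BCM}, the weights are tuned so that $c_\q$ is the exponential growth rate of the partition function of maps with a boundary, that is, the constant in \eqref{eq:pointed} below. The large faces of $\Map$ are the high degree vertices of its dual $\Map^\dagger$, which is the map we study.

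\paragraph{Results.}
Let $\hBall_r(\Map^\dagger)$ be the \emph{hull} of the ball of radius $r$ around the root-vertex of $\Map^\dagger$ for the graph distance: it is the ball together with the finite components of its complement. Denote by $\|\cdot\|$ the number of faces.

\begin{thmA}[Graph volume growth]\label{thm:A}
For every admissible and critical $\q$ satisfying \eqref{eq:q},
\[\frac{\log\|\hBall_r(\Map^\dagger)\|}{\sqrt r}\cvas\frac{3\pi}{\sqrt2}.\]
\end{thmA}

Now give the edges of $\Map^\dagger$ independent exponential lengths of mean $1$. As in \cite{BC}, the first passage percolation (fpp) ball of radius $r$ consists of the edges lying entirely within distance $r$ of the root-vertex. We write $\hBall^{\mathrm{fpp}}_r(\Map^\dagger)$ for its hull.

\begin{thmA}[Eden volume growth]\label{thm:B}
Under the same assumptions,
\[\frac{\log\|\hBall^{\mathrm{fpp}}_r(\Map^\dagger)\|}{r}\cvas\frac32\pi^2\pq.\]
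\end{thmA}

With convergence in probability, these are Theorems A and B of \cite{BCM}. We also obtain the growth of the perimeters, see \eqref{eq:fpp} and \eqref{eq:graph}.

\paragraph{Connections with earlier work.}
The only previous proof that we know is that of \cite{BCM}. It first establishes an invariance principle towards the Cauchy process conditioned to stay positive. It then uses local limit theorems to decorrelate the perimeter across scales, and the Lamperti representation to identify the constant. The number of layers explored is bounded above in expectation, and bounded below by a separate argument involving the half-plane map. Kammerer \cite{K1,K2} later built on these estimates to study distances in finite maps; in \cite{K1} he also uses a martingale of the perimeter process to bound diameters. We use none of the results proved in these three papers, and we do not recover their scaling limits.

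Several of our ingredients are borrowed. The peeling process is that of Budd \cite{Bud}, and the two peeling algorithms are those of \cite{BC}. Interpolating the height between two layers is an idea from \cite[Lemma 13]{CLG} and \cite[Lemma 4.3]{BC}, which was refined in \cite[Lemma 6]{BCM} to get a sharp upper bound. The relation between the two harmonic functions $\hu$ and $\hd$ is exploited in \cite{Bud,BC,K1}. Studying a Markov chain through the drift of well-chosen functions is the classical method of Lamperti \cite{Lam}.

\paragraph{Techniques.}
Let $P_n$ be the half-perimeter after $n$ peeling steps. Our main point is to measure time with the random clock
\[A_n=\sum_{i=0}^{n-1}\frac1{P_i}\]
instead of $n$. Along this clock, $\log P_n$ has an asymptotically constant drift and a bounded variance, so its growth is given by the law of large numbers for martingales. The height in the peeling by layers is treated in the same way, both bounds coming from a single drift computation. In both computations, the conditionally convergent sums which make Cauchy walks delicate are removed by one exact identity, Equation \eqref{eq:key}. Finally, the volume is controlled by a moment identity for finite maps.

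\begin{center}
\begin{minipage}{.9\linewidth}
\emph{In the rest of the paper, $\q$ is admissible, critical and satisfies \eqref{eq:q}.}
\end{minipage}
\end{center}

\paragraph{Notation.}
We put $\Delta x_n=x_{n+1}-x_n$ and $x^+=\max(x,0)$. The letter $C$ denotes a finite deterministic constant which may change from line to line. It depends only on $\q$ and on the parameters shown as subscripts.

\section{\texorpdfstring{Growth of the peeling process on $\Map$}{Growth of the peeling process}}

We first recall the standard facts on Boltzmann maps that we need, namely \eqref{eq:pointed}, \eqref{eq:tail} and the law of a peeling step. We then derive the growth of the perimeter and of the volume for an arbitrary peeling algorithm.

\subsection{Filled-in explorations and their law}\label{sec:law}

Set $\hd(\ell)=4^{-\ell}\binom{2\ell}{\ell}$ for $\ell\ge0$ and $\hd(\ell)=0$ for $\ell<0$, and let $\hu(\ell)=2\ell\,\hd(\ell)$. The function $\hd$ decreases on $\{0,1,\dots\}$, the function $\hu$ is non-decreasing, $\hu(\ell)\sim2\sqrt{\ell/\pi}$ as $\ell\to\infty$, and
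\begin{equation}\label{eq:diff}
\hu(\ell+1)-\hu(\ell)=\hd(\ell)\qquad\text{for all }\ell\in\Z.
\end{equation}

Let $\mathcal M^{(\ell)}$ be the set of finite bipartite maps whose root-face has degree $2\ell$, with $\mathcal M^{(0)}$ reduced to the one-vertex map. Let $w_\circ(\map)$ be the weight of $\map$ without the factor of its root-face. Put $W^{(\ell)}=w_\circ(\mathcal M^{(\ell)})$ and let $\P^{(\ell)}=w_\circ/W^{(\ell)}$ be the associated law on $\mathcal M^{(\ell)}$. For \emph{every} admissible sequence $\q$, critical or not, there is a constant $c_\q>0$ such that
\begin{equation}\label{eq:pointed}
\sum_{\map\in\mathcal M^{(\ell)}}|\map|\,w_\circ(\map)=c_\q^{\ell}\,\hd(\ell)\qquad\text{for all }\ell\ge0,
\end{equation}
see \cite{Bud} or \cite[Chapter 3]{Cur}. The formulas $\nu(k)=q_{k+1}c_\q^k$ and $\nu(-k-1)=2W^{(k)}c_\q^{-k-1}$, for $k\ge0$, define a probability measure on $\Z$. Under \eqref{eq:q} it satisfies
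\begin{equation}\label{eq:tail}
\nu(k)\sim\nu(-k)\sim\pq\,k^{-2}\qquad\text{as}\qquad k\to\infty,
\end{equation}
see \cite[Proposition 5.10]{Cur}.

A \emph{peeling exploration} of $\Map$ is an increasing sequence $(\expl_n)_{n\ge0}$ of finite sub-maps, each with one hole. We denote by $2P_n$ the number of edges on the boundary of the hole and by $V_n$ the number of vertices not on this boundary. The exploration starts from the root-face, which is customarily given degree $2$ by unzipping the root-edge; the value of $P_0$ plays no role below. At each step, an algorithm selects a boundary edge without looking at the unexplored part, and this edge is peeled.

Let $\F_n$ be the history of the first $n$ steps, and write $\P_n$ and $\E_n$ for the conditional probability and expectation given $\F_n$. When $P_n=p$, exactly one of the following events occurs (\cite{Bud}, see also \cite[Section 2.2]{BC}).
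\begin{itemize}
\item Event $\mathsf C_k$, for $k\ge0$, with probability $\nu(k)\hu(p+k)/\hu(p)$. A new face of degree $2k+2$ is attached to the peeled edge. Then $\Delta P_n=k$ and $\Delta V_n=0$.
\item Events $\mathsf L_k$ and $\mathsf R_k$, for $1\le k\le p-1$, each with probability $\frac12\nu(-k)\hu(p-k)/\hu(p)$. The peeled edge is glued to another boundary edge, so that it leaves the boundary together with the $2k-1$ edges to its left, respectively to its right. The finite hole created is filled with an independent map $\map$ of law $\P^{(k-1)}$. Then $\Delta P_n=-k$ and $\Delta V_n=|\map|$.
\end{itemize}

These probabilities add up to $1$, so $\sum_k\nu(k)\hu(p+k)=\hu(p)$ for $p\ge1$. Subtracting this relation at $p$ from the one at $p+1$, we see from \eqref{eq:diff} that $\hd$ satisfies it too. Since $\hu(\ell)=2\ell\hd(\ell)$, we obtain
\begin{equation}\label{eq:key}
\E_n\Big[\frac{p}{P_{n+1}}\Big]=\sum_{k>-p}\nu(k)\frac{\hd(p+k)}{\hd(p)}=1-\eta(p),
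\qquad\text{where}\quad \eta(p)=\frac{\nu(-p)}{\hd(p)}\le Cp^{-3/2}.
\end{equation}
In all one-step computations, $p$ stands for $P_n$.

\subsection{A clock for the exploration}

The goal of this section is the following result. Recall that $\Delta A_n=1/P_n\le1$, and set
\[\gamma=\frac{\pi^2\pq}{2}.\]

\begin{thm}[Peeling growth]\label{thm:peeling}
For every peeling algorithm, almost surely $P_n\to\infty$, $A_n\to\infty$ and
\[\log P_n\sim\gamma A_n,\qquad\qquad \log V_n\sim\tfrac32\gamma A_n.\]
\end{thm}

We shall use the law of large numbers in the following form.

\begin{lem}\label{lem:lln}
Let $(X_n)_{n\ge0}$ be an adapted process with $\E_n[(\Delta X_n)^2]\le C/P_n$ for all $n$. Almost surely,
\[M_n=X_n-X_0-\sum_{i<n}\E_i[\Delta X_i]\]
has a finite limit on $\{A_\infty<\infty\}$, and $M_n=o(A_n)$ on $\{A_\infty=\infty\}$.
\end{lem}

\begin{proof}
The process $M$ is a square-integrable martingale with $\langle M\rangle_n\le CA_n$. Such a martingale converges on $\{\langle M\rangle_\infty<\infty\}$ and is $o(\langle M\rangle_n)$ on the complementary event \cite[Sections 12.13 and 12.14]{Wil}.
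\end{proof}

\subsection{The perimeter process}

\begin{lem}\label{lem:log}
We have $\E_n[(\Delta\log P_n)^2]\le C/p$, and $\E_n[\Delta\log P_n]\sim\gamma/p$ as $p\to\infty$.
\end{lem}

\begin{proof}
Let $\Phi(x)=\log x+x^{-1}-1$. By \eqref{eq:key},
\[\E_n[\Delta\log P_n]=\E_n[\Phi(P_{n+1}/p)]+\eta(p),\]
and $\eta(p)=o(1/p)$. Let $F$ be either $\Phi$ or $\log^2$. Both functions have a double zero at $1$, so $G(x)=\sqrt x\,F(x)/(x-1)^2$ is continuous on $(0,\infty)$. Moreover $0\le G(x)\le C\min(x^{-1/2},x^{-5/4})$, and this bound is decreasing and integrable. We may write
\[p\,\E_n[F(P_{n+1}/p)]=\frac1p\sum_{j\ge1}b_{p,j}\,G(j/p),
\qquad\text{with}\quad b_{p,j}=(j-p)^2\nu(j-p)\,\frac{\hu(j)/\sqrt j}{\hu(p)/\sqrt p}.\]
By \eqref{eq:tail}, the $b_{p,j}$ are uniformly bounded and $b_{p,\lceil px\rceil}\to\pq$ for every positive $x\ne1$. By dominated convergence, the Riemann sum above tends to $\pq\int_0^\infty G(x)\dd x$. For $F=\log^2$ this gives the first claim. For $F=\Phi$, we map $(1,\infty)$ onto $(0,1)$ by $x\mapsto1/x$ and note that $x\Phi(x)+\Phi(1/x)=-(1-x)\log x$. Thus
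\[\int_0^\infty G(x)\dd x=\int_0^1\frac{-\log x}{\sqrt x\,(1-x)}\dd x=\sum_{m\ge0}\frac1{(m+1/2)^2}=\frac{\pi^2}{2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peeling} for the perimeter]
By \eqref{eq:key}, $1/P_n$ is a positive supermartingale and therefore converges. Hence $P_n$ either tends to infinity or is eventually constant. The second case has probability zero, since $\P_n(\Delta P_n=0)=\nu(0)<1$.

Thanks to Lemma \ref{lem:log}, we can apply Lemma \ref{lem:lln} to $X_n=\log P_n$. On $\{A_\infty<\infty\}$, both the martingale and the sum of the drifts would converge, which contradicts $P_n\to\infty$. So $A_n\to\infty$ and
\[\log P_n=\sum_{i<n}\frac{\gamma+o(1)}{P_i}+o(A_n)\sim\gamma A_n.\qedhere\]
\end{proof}

\subsection{The volume process}

We need to know that the map filling a hole of perimeter $2\ell$ has about $\ell^{3/2}$ vertices. A full limit theorem is available \cite[Proposition 10.4]{Cur}, but the next estimate is enough and follows quickly from \eqref{eq:pointed}. The change of weights in its proof is the one used in \cite{Bud}.

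\begin{lem}\label{lem:disc}
There is $\delta>0$ such that for every $\ell\ge1$,
\[m_\ell:=\E^{(\ell)}\big[|\map|\big]\le C\ell^{3/2}\qquad\text{and}\qquad\P^{(\ell)}\big(|\map|\ge\delta\ell^{3/2}\big)\ge\delta.\]
\end{lem}

\begin{proof}
By \eqref{eq:pointed} and \eqref{eq:tail}, the mean $m_\ell=2\hd(\ell)/(c_\q\nu(-\ell-1))$ lies between two positive multiples of $\ell^{3/2}$.

For $t\in(0,1]$, the sequence $\q_t=(t^{k-1}q_k)_{k\ge1}$ is admissible because it is dominated by $\q$. By Euler's formula, replacing $\q$ with $\q_t$ multiplies $w_\circ(\map)$ by $t^{|\map|-1-\ell}$ for $\map\in\mathcal M^{(\ell)}$. Hence \eqref{eq:pointed}, applied to $\q_t$, gives
\[\E^{(\ell)}\big[|\map|\,t^{|\map|-1}\big]=m_\ell\,(t\,c_{\q_t}/c_\q)^\ell.\]
Let $N$ and $N'$ be independent copies of $|\map|$ under $\P^{(\ell)}$. Comparing the square of this formula with the same formula for $2\ell$, we find
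\[\E\big[NN'\,t^{N+N'-2}\big]=\frac{m_\ell^2}{m_{2\ell}}\;\E^{(2\ell)}\big[|\map|\,t^{|\map|-1}\big].\]
We integrate over $t\in(0,1)$ and use $N+N'-1\ge\max(N,N')\ge\sqrt{NN'}$ to get
\[\frac{m_\ell^2}{m_{2\ell}}=\E\Big[\frac{NN'}{N+N'-1}\Big]\le\E\big[\sqrt N\big]^2.\]
The Paley--Zygmund inequality for $\sqrt N$ now yields $\P\big(N\ge m_\ell^2/(4m_{2\ell})\big)\ge m_\ell/(4m_{2\ell})$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peeling} for the volume]
Since $\hu$ is non-decreasing, Lemma \ref{lem:disc} and $m_0=1$ give
\begin{equation}\label{eq:meanV}
\E_n[\Delta V_n]\le\sum_{k=1}^{p-1}\nu(-k)\,m_{k-1}\le C\sqrt p=C\,P_n^{3/2}\,\Delta A_n.
\end{equation}
Fix $\eps\in(0,1)$ and let $\beta=\frac32\gamma+2\eps$. Almost surely $P_n^{3/2}\le\ex^{(\beta-\eps)A_{n+1}}$ for large $n$, and $\sum_n\ex^{-\eps A_{n+1}}\Delta A_n\le\int_0^\infty\ex^{-\eps t}\dd t<\infty$. As $A_{n+1}$ is $\F_n$-measurable, we deduce that $\sum_n\E_n[\ex^{-\beta A_{n+1}}\Delta V_n]<\infty$. An adapted series of non-negative terms converges almost surely on the event where the series of its conditional means does. Therefore
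\[V_n\le\ex^{\beta A_n}\sum_{i\ge0}\ex^{-\beta A_{i+1}}\Delta V_i=O(\ex^{\beta A_n})\qquad\text{almost surely.}\]

For the lower bound, consider the events $\mathsf L_k$ with $p/4+1\le k\le p/2$, each of which has probability of order $p^{-2}$. By Lemma \ref{lem:disc}, there is $\delta'>0$ such that the event $E_n=\{\Delta V_n\ge\delta'P_n^{3/2}\}$ satisfies $\P_n(E_n)\ge\delta'/p$ for large $p$. Also $\P_n(E_n)\le C/p$ by \eqref{eq:meanV} and Markov's inequality. Lemma \ref{lem:lln} thus applies to $X_n=\#\{i<n:E_i\text{ occurs}\}$.

Let $j=j(n)$ be the first index such that $A_j\ge(1-\eps)A_n$. Then $j\to\infty$ and
\[X_n-X_j\ge\delta'(A_n-A_j)-o(A_n)\ge\delta'(\eps A_n-1)-o(A_n),\]
which is positive for large $n$. So $E_i$ occurs for some $j\le i<n$, and
\[\log V_n\ge\tfrac32\log P_i+\log\delta'\ge\big(\tfrac32\gamma(1-\eps)-o(1)\big)A_n.\]
It remains to let $\eps\to0$ in the two bounds.
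\end{proof}

In the next two sections we use the following observation. The sub-map of $\Map^\dagger$ which corresponds to $\expl_n$ has $V_n+1$ faces: one for each inner vertex of $\expl_n$, and one for the hole.

\section{First passage percolation distance}

For this distance, the radius is proportional to the clock. Let $0=T_0<T_1<\cdots$ be the radii at which the fpp hull changes. By \cite[Proposition 2.3]{BC}, the successive hulls form a peeling exploration in which the peeled edge is uniform on the boundary. Moreover $\Delta T_n=\mathbf e_n/(2P_n)$, where the $\mathbf e_n$ are i.i.d.\ exponential variables of mean $1$, independent of the exploration.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We add $\mathbf e_0,\dots,\mathbf e_{n-1}$ to $\F_n$. Then $\E_n[\Delta T_n]=1/(2P_n)$ and $\E_n[(\Delta T_n)^2]\le1/P_n$, so $T_n\sim A_n/2$ by Lemma \ref{lem:lln}. Define $n=n(r)$ by $T_n\le r<T_{n+1}$. Then $A_n\sim2r$ as $r\to\infty$, and Theorem \ref{thm:peeling} shows that almost surely
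\begin{equation}\label{eq:fpp}
\log P_{n(r)}\sim\pi^2\pq\,r\qquad\text{and}\qquad\log V_{n(r)}\sim\tfrac32\pi^2\pq\,r.
\end{equation}
The hull of radius $r$ has $V_{n(r)}+1$ faces, and the theorem follows.
\end{proof}

\section{Graph distance}

We now use the \emph{peeling by layers} of \cite[Section 2.3]{BC}. The \emph{height} of a boundary edge is the dual graph distance from the root-face to the explored face incident to this edge. At time $n$, the boundary consists of a segment of $D_n\ge1$ edges at some height $H_n$, the remaining $2P_n-D_n$ edges being at height $H_n+1$. The algorithm peels the left-most edge of this segment, or a prescribed edge if $D_n=2P_n$. The edges brought to the boundary by a new face are at height $H_n+1$. In particular $H_0=0$ and $\Delta H_n\in\{0,1\}$.

Let $\theta_r=\inf\{n:H_n\ge r\}$. Then $\expl_{\theta_r}$ corresponds to the hull of the ball of radius $r$ in $\Map^\dagger$, where edges between two vertices at distance exactly $r$ are not counted in the ball. Keeping these edges gives a hull lying between those of radii $r$ and $r+1$, and unzipping the root-edge changes distances to the root by at most $1$. So, whichever conventions are used, for large $r$ we have
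\begin{equation}\label{eq:sandwich}
V_{\theta_{r-1}}\le\|\hBall_r(\Map^\dagger)\|\le V_{\theta_{r+2}}+1.
\end{equation}

\begin{prop}\label{prop:height}
Almost surely, $H_n\sim\frac{\pq}{2}B_n$, where $B_n=\sum_{i<n}\frac{\log P_i}{P_i}$.
\end{prop}

Let us deduce the main theorem before proving this proposition.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $2\sum_{i<n}A_i\Delta A_i=A_n^2-\sum_{i<n}(\Delta A_i)^2=A_n^2+O(A_n)$. Theorem \ref{thm:peeling} therefore gives $B_n\sim\gamma\sum_{i<n}A_i\Delta A_i\sim\gamma A_n^2/2$, and Proposition \ref{prop:height} becomes
\[H_n\sim\frac{\pq\gamma}{4}A_n^2=\frac{(\gamma A_n)^2}{2\pi^2}.\]
In particular $\theta_r$ is finite. Since $\theta_r\ge r$ and $H_{\theta_r}=r$, we get $\gamma A_{\theta_r}\sim\pi\sqrt{2r}$. By Theorem \ref{thm:peeling} again, almost surely
\begin{equation}\label{eq:graph}
\log P_{\theta_r}\sim\pi\sqrt{2r}\qquad\text{and}\qquad\log V_{\theta_r}\sim\frac{3\pi}{\sqrt2}\sqrt r.
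\end{equation}
We conclude with \eqref{eq:sandwich}.
\end{proof}

The idea behind Proposition \ref{prop:height} is as follows. During one layer, the proportion $Y_n=D_n/(2P_n)$ goes from $1$ to $0$. Its mean speed is about $\pq\log p/(2p)$, except that it may be slower near $0$ and faster near $1$. We therefore look at $Y_n$ through two functions. One is flat at $1$ and gives the upper bound. The other has infinite slope at $0$ and gives the lower bound.

\subsection{One step of the peeling by layers}

Let $D_n'\ge0$ be the number of edges at height $H_n$ on the boundary of $\expl_{n+1}$, and set
\[Y_n'=\frac{D_n'}{2P_{n+1}}\in[0,1],\qquad Z_n=Y_n-Y_n',\qquad\text{and}\qquad\Lambda(x)=\sum_{1\le k<x}k\,\nu(-k).\]
By \eqref{eq:tail}, $\Lambda(x)\sim\pq\log x$ as $x\to\infty$. We write $p=P_n$, $d=D_n$ and $y=Y_n\in(0,1]$.

\begin{lem}\label{lem:step}
We have $\E_n[|Z_n|^s]\le C_s/p$ for every $s>1$, and
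\[\frac12+\Lambda(d/2)\;\le\;2p\,\E_n[Z_n]\;\le\;\Lambda(p)+C+C\log\frac1{1-y}.\]
\end{lem}

\begin{proof}
Let $u=2p-d$. To the right of the peeled edge come first the $d-1$ other edges at height $H_n$. To its left come first the $u$ edges at height $H_n+1$. Hence
\[d-D_n'=\begin{cases}1&\text{on }\mathsf C_k,\\ \min(2k,d)&\text{on }\mathsf R_k,\\ 1+(2k-1-u)^+&\text{on }\mathsf L_k.\end{cases}\]
Since $Z_n=(d-D_n')/(2p)+Y_n'\,\Delta P_n/p$, we have $|Z_n|\le\min\big(1,(1+2|\Delta P_n|)/p\big)$. Using \eqref{eq:tail} and $\hu(p+k)/\hu(p)\le C\sqrt{1+k/p}$, we obtain
\[\E_n[|Z_n|^s]\le C_s\sum_{|k|\le p}\frac{(1+|k|)^{s-2}}{p^s}+C\sum_{k>p}\frac{\sqrt{k/p}}{k^2}\le\frac{C_s}{p}.\]

To compute the mean, we write
\[2pZ_n=1+(d-1)\Big(1-\frac p{P_{n+1}}\Big)+\frac p{P_{n+1}}\,(d-D_n'-1).\]
The mean of the second term is given by \eqref{eq:key}, and the last term vanishes on the events $\mathsf C_k$. Thus
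\begin{equation}\label{eq:drift}
2p\,\E_n[Z_n]=1+(d-1)\eta(p)+\sum_{k=1}^{p-1}\nu(-k)\,\rho_k\,r_k,
\end{equation}
where
\[\rho_k=\frac{\hd(p-k)}{\hd(p)}\ge1\qquad\text{and}\qquad r_k=\frac{\min(2k,d)-1+(2k-1-u)^+}{2}\ge0.\]
All the terms in \eqref{eq:drift} are non-negative, and $r_k\ge k-\frac12$ for $k<d/2$. The lower bound follows, because $\nu$ has mass $1$.

For the upper bound we may assume that $u\ge1$. Note that $(d-1)\eta(p)\le C$, that $r_k\le2k$ for all $k$, and that $r_k\le k$ for $k\le u/2$. The inequality $\hu(p-k)\le\hu(p)$ reads $\rho_k-1\le k\rho_k/p$, and \eqref{eq:diff} gives $\sum_{k=1}^{p-1}\rho_k\le\hu(p)/\hd(p)=2p$. So replacing every $\rho_k$ by $1$ in \eqref{eq:drift} costs at most $\frac2p\sum_{k=1}^{p-1}k^2\nu(-k)\rho_k\le C$. Consequently
\[2p\,\E_n[Z_n]\le C+\Lambda(p)+\sum_{u/2<k<p}k\,\nu(-k)\le\Lambda(p)+C+C\log\frac{2p}{u},\]
and $u/(2p)=1-y$.
\end{proof}

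Let $f:[0,1]\to[0,1]$ be H\"older continuous with some exponent $\alpha>1/2$, with $f(0)=1$ and $f(1)=0$. The process $X_n=H_n+f(Y_n)$ satisfies
\[\Delta X_n=f(Y_n')-f(Y_n).\]
Indeed, if $D_n'>0$ then $H_{n+1}=H_n$ and $Y_{n+1}=Y_n'$, whereas if $D_n'=0$ then $H_{n+1}=H_n+1$ and $Y_{n+1}=1$. By Lemma \ref{lem:step} with $s=2\alpha$, we have $\E_n[(\Delta X_n)^2]\le C_f/p$, so Lemma \ref{lem:lln} applies. As $P_n\to\infty$ and $A_n\to\infty$, we have $B_n\to\infty$ and $A_n=o(B_n)$. We conclude that almost surely
\begin{equation}\label{eq:H}
H_n=\sum_{i<n}\E_i\big[f(Y_i')-f(Y_i)\big]+o(B_n).
\end{equation}
We now fix $\eps\in(0,1/2)$ and make two choices of $f$.

\subsection{The upper bound}

Take $f(x)=(1-x)^{1+\eps}$, which is Lipschitz. Since $|f'(x)-f'(x')|\le(1+\eps)|x-x'|^\eps$, we have
\[f(Y_n')-f(y)\le(1+\eps)(1-y)^\eps Z_n+|Z_n|^{1+\eps}.\]
The function $(1-y)^\eps\log\frac1{1-y}$ is bounded on $[0,1)$, and the first term on the right vanishes if $y=1$. Lemma \ref{lem:step} thus gives, for large $p$ and all $d$,
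\[2p\,\E_n[f(Y_n')-f(y)]\le(1+\eps)\Lambda(p)+C_\eps\le(1+\eps)^2\,\pq\log p.\]
Since $P_n\to\infty$, it follows from \eqref{eq:H} that $\limsup_nH_n/B_n\le(1+\eps)^2\pq/2$ almost surely.

\subsection{The lower bound}

Take $f(x)=1-x^{1-\eps}$, which is H\"older with exponent $1-\eps>1/2$. By convexity, $f(Y_n')-f(y)\ge(1-\eps)y^{-\eps}Z_n$, so Lemma \ref{lem:step} gives
\[2p\,\E_n[f(Y_n')-f(y)]\ge(1-\eps)\,y^{-\eps}\Big(\frac12+\Lambda(d/2)\Big).\]
If $d\ge p^{1-\eps}$, then $y^{-\eps}\ge1$ and $\Lambda(d/2)\ge\Lambda(p^{1-\eps}/2)\sim(1-\eps)\pq\log p$. If $d<p^{1-\eps}$, then $y^{-\eps}\ge p^{\eps^2}$, which is much larger than $\log p$. Hence, for large $p$ and all $d$,
\[2p\,\E_n[f(Y_n')-f(y)]\ge(1-\eps)^3\,\pq\log p.\]
By \eqref{eq:H}, $\liminf_nH_n/B_n\ge(1-\eps)^3\pq/2$ almost surely. Letting $\eps\to0$ along a sequence in the two bounds completes the proof of Proposition \ref{prop:height}, and hence of Theorem \ref{thm:A}.\qed

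\end{document}
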